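\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{COROL}[THEOREM]{Corollary}
\theoremstyle{remark}
\newtheorem{REMARK}[THEOREM]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\brho}{\bar{\rho}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sfT}{\mathsf{T}}
\DeclareMathOperator{\diver}{div}

\title[Separable motions by shooting from the surface]{Separable motions of self-gravitating hyperelastic balls by shooting from the surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jang and Leslie on the existence of expanding and collapsing separable motions of a self-gravitating hyperelastic ball. We integrate the profile equation inward from the free surface, where it is not singular. One differential inequality and the connectedness of an interval then produce a reference density for which the profile is regular at the center. The argument is not perturbative, and it replaces the largeness assumption on the strain energy by a convexity assumption.
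\end{abstract}

\maketitle

\section{Introduction}

An elastic body that occupies a region $\cB(t)\subset\R^3$ of otherwise empty space and moves under its own gravity is governed by
\begin{equation}
\label{e:Eulerian}
\begin{cases}
\p_t\rho+\diver(\rho\bu)=0 & \text{in }\cB(t),\\
\rho(\p_t\bu+\bu\cdot\nabla\bu)=\diver\sfT-G\rho\nabla\Phi & \text{in }\cB(t),\\
\Delta\Phi=4\pi\rho & \text{in }\R^3,\quad \Phi\to0\text{ at infinity},\\
\sfT\mathbf{n}=0 & \text{on }\p\cB(t),
\end{cases}
\end{equation}
with density $\rho$, velocity $\bu$, Cauchy stress $\sfT$, outer normal $\mathbf n$, and gravitational constant $G>0$. Building on work of Sideris \cite{Sideris}, Jang and Leslie \cite{JL} constructed solutions of \eqref{e:Eulerian} that evolve by dilation, some expanding forever and others shrinking to a point in finite time. Our purpose is to prove their theorem by a simpler method. We first recall their setting, keeping their notation, and we compare the two proofs in Section \ref{ss:results}.

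\subsection{Separable Solutions}
The reference body is the closed unit ball, with a constant density $\brho>0$. A motion $x(t,X)$ of this ball determines $\rho$ and $\bu$ through $\rho(t,x)\det Dx=\brho$ and $\bu(t,x)=\dot x$. It is called \textit{separable} if
\[
x(t,X)=q(t)\f(R)\frac{X}{R},\qquad R=|X|,
\]
where $q>0$ and the profile $\f$ satisfies
\begin{equation}
\label{e:regular}
\f\in C^2([0,1]),\qquad \f(0)=\f''(0)=0,\qquad \f'>0\ \text{ on }[0,1].
\end{equation}
For $R\in(0,1]$, the tangential stretch and the ratio of radial to tangential stretch are
\begin{equation}
\label{e:lambday}
\lambda(R)=\frac{\f(R)}{R},\qquad y(R)=\frac{\f'(R)}{\lambda(R)}.
\end{equation}

\subsection{Constitutive Assumptions and the Function $g$}
The material is homogeneous and hyperelastic, with Piola--Kirchhoff stress $\brho\,\p W/\p F$. The strain energy is normalized as $W=\brho^{\frac13}W_0$, where $W_0$ is a fixed $C^2$ function on $GL_+(3,\R)$ with $W_0(I)=1$. It is objective, isotropic, and homogeneous of degree $-1$:
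\[
W_0(OF)=W_0(FO)=W_0(F),\qquad W_0(cF)=c^{-1}W_0(F),
\]
for all rotations $O$ and all $c>0$. By the first two identities, the function
\[
g(y)=W_0\big(I+(y-1)\,\omega\otimes\omega\big),\qquad y>0,
\]
is the same for every unit vector $\omega$. In particular $g'(1)=DW_0(I)[e_i\otimes e_i]$ for $i=1,2,3$. Summing over $i$ and using homogeneity gives $3g'(1)=DW_0(I)[I]=-1$. Thus
\begin{equation}
\label{e:g1}
g(1)=1,\qquad g'(1)=-\tfrac13 .
\end{equation}
We need no other consequence of these assumptions.

\subsection{Equations of Motion}
A separable motion solves \eqref{e:Eulerian} if, for some $\mu\in\R$, we have $q^2\ddot q=\mu$ and
\begin{equation}
\label{e:separated}
\begin{cases}
\displaystyle \frac{\f^2}{R^5}\,\p_R\bigg(\frac{R^4}{\f}g'(y)\bigg)+\frac{\f}{R^2}\,g(y)=\bigg(\frac{4\pi}{3}G\brho+\mu\lambda^3\bigg)\brho^{-\frac13}\f,\\[2ex]
g'(y(1))=0,\quad \f(1)=1;
\end{cases}
\end{equation}
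see \cite[Proposition 1.7 and Corollary 1.8]{JL}. A body released from rest expands for all time if $\mu>0$, stays at rest if $\mu=0$, and collapses in finite time if $\mu<0$. These facts serve only as interpretation, since the theorem to be proved is a statement about \eqref{e:separated}.

By a \textit{classical solution} of \eqref{e:separated} we mean a function that satisfies \eqref{e:regular}, the two boundary conditions, and the differential equation on $(0,1]$. Both sides of the equation then extend continuously to $R=0$, where they vanish.

\subsection{Main Result and Relation to Earlier Work}
\label{ss:results}

\begin{THEOREM}
\label{t:main}
Let $g\in C^2((0,\infty))$ satisfy \eqref{e:g1}, and suppose that for some $y_1\in(1,2]$,
\begin{equation}
\label{e:convex}
g''>0\ \text{ on }[1,y_1],\qquad g'(y_1)\ge\tfrac13 .
\end{equation}
Then for every $\mu$ with $12\pi G\mu^2<1$ there is a density $\brho>0$, with $3\le4\pi G\brho^{\frac23}\le6$, for which \eqref{e:separated} has a classical solution.
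\end{THEOREM}

The main theorem of Jang and Leslie \cite[Theorem 1.12]{JL} assumes that $g$ is $C^3$ and that
\begin{equation}
\label{e:JL}
g''(1)\ge50\Big(50+\sup_{|y-1|\le\frac12}|g'''(y)|\Big).
\end{equation}
It provides $\mu_0>0$ such that, for each $\mu\in[-\mu_0,\mu_0]$, the problem \eqref{e:separated} has a classical solution for some $\brho>0$. Under \eqref{e:JL}, the mean value theorem gives $g''\ge\frac{99}{100}g''(1)>2$ on $[1,\frac32]$, so $g'(\frac32)>\frac23$ and \eqref{e:convex} holds with $y_1=\frac32$. Theorem \ref{t:main} therefore contains their theorem, with any positive $\mu_0<(12\pi G)^{-\frac12}$.

The proof in \cite{JL} adapts the perturbative scheme that Sideris \cite{Sideris} developed for the problem without gravity. It recasts \eqref{e:separated} as an integral equation for $\f''/R$, inverts the linear part, and shows that the resulting map is a contraction when $g''(1)$ is large. It then estimates the fixed point at two extreme densities and matches the boundary condition by continuity. We go in the opposite direction. We take both boundary conditions as initial data at $R=1$, and we choose $\brho$ so that a single scalar quantity stays bounded as $R\to0$. No singular problem has to be solved at the center, so the integral equation and all of its estimates disappear. What remains is to check the sign of a derivative on three horizontal lines.

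The tools are classical. Our choice of $\brho$ is the simplest case of Wa\.zewski's principle \cite{Wazewski}, also known as topological shooting \cite{HM}; see \cite{Diblik} for an application to singular boundary value problems. In radial elasticity, Stuart \cite{Stuart} used shooting to study cavitation, and following the radial stress along solutions is an idea familiar from Ball's work \cite{Ball}. The weight $R^2$ in our unknown \eqref{e:wdef} plays the role of the ansatz $\f''=R\zeta$ in \cite{JL}. Our contribution is to observe that, in this unknown, the equation obeys the inequality \eqref{e:key}, in which $g$ does not appear.

It is suggested in \cite[Remark 1.13]{JL} that some largeness of $g''(1)$ is needed. Condition \eqref{e:convex} allows $g''(1)$ to be any positive number. The boundary condition does force $g'$ to vanish somewhere, and a few more lines show that the behavior of $g$ beyond that point is irrelevant.

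\begin{COROL}
\label{c:zero}
Theorem \ref{t:main} remains true if \eqref{e:convex} is replaced by the assumption that $g'(y_*)=0$ and $g''>0$ on $[1,y_*]$ for some $y_*\in(1,2)$.
\end{COROL}

Under other constitutive assumptions, Calogero \cite{Calogero} constructed expanding separable solutions, and Alho and Calogero \cite{AC} constructed static balls. Jang and Leslie \cite{JL2} have recently proved that a class of the self-similarly expanding solutions from \cite{JL} is stable under radial perturbations of zero energy. The corresponding motions of a gaseous star go back to Goldreich and Weber \cite{GW}, Makino \cite{Makino}, and Fu and Lin \cite{FL}. In that case $g(y)=y^{-\frac13}$, so $g'$ has no zero and a different boundary condition is used.

\section{Derivation of a First-Order System}
\label{s:Derivation}

By \eqref{e:lambday} we have $R\f'/\f=y$, or equivalently $R\lambda_R=(y-1)\lambda$. Multiplying the differential equation in \eqref{e:separated} by $3R^2/\f$ and expanding the derivative, we see that it is equivalent to
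\begin{equation}
\label{e:stress}
R\,\p_R\big(s(y)\big)+H(y)=R^2(a+b\lambda^3),
\end{equation}
where
\[
s(y)=1+3g'(y),\qquad H(y)=3(4-y)g'(y)+3g(y),\qquad a=4\pi G\brho^{\frac23},\qquad b=3\mu\brho^{-\frac13}.
\]
The boundary conditions become $s(y(1))=1$ and $\lambda(1)=1$.

By \eqref{e:g1}, $s(1)=H(1)=0$, and differentiation gives $H'(y)=(4-y)s'(y)$. On $[1,y_1]$ we have $s'>0$ and $2\le4-y\le3$. Hence
\begin{equation}
\label{e:Hs}
2s(y)\le H(y)\le3s(y),\qquad y\in[1,y_1].
\end{equation}
Since $s(y_1)\ge2$, the restriction of $s$ to a small neighborhood of $[1,y_1]$ has a $C^1$ inverse $Y$, defined on an open interval $J\supset[0,2]$. It satisfies $Y(0)=1$ and $Y([0,2])\subset[1,y_1]$.

We take as our unknown
\begin{equation}
\label{e:wdef}
w=\frac{s(y)}{R^2}=\frac{1+3g'(y)}{R^2}.
\end{equation}
This leads to the initial value problem
\begin{equation}
\label{e:system}
\begin{cases}
Rw_R=a+b\lambda^3-2w-R^{-2}H(y), & w(1)=1,\\
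R\lambda_R=(y-1)\lambda, & \lambda(1)=1,
\end{cases}
\qquad\text{where } y=Y(R^2w).
\end{equation}
The second equation says that
\begin{equation}
\label{e:lambda}
\lambda(R)=\exp\bigg(-\int_R^1\frac{y(r)-1}{r}\,\mathrm{d}r\bigg).
\end{equation}
If $(w,\lambda)$ solves \eqref{e:system} on $(0,1]$, then \eqref{e:stress} holds, and $\f=R\lambda$ is positive with $\f'=\lambda y\in C^1((0,1])$. So $\f$ satisfies \eqref{e:separated} on $(0,1]$, boundary conditions included.

\section{Proof of Theorem \ref{t:main}}
\label{s:proof}

In Section \ref{ss:IVP} we derive a differential inequality for $w$. In Section \ref{ss:density} we use it to find a density for which $0<w<2$ on all of $(0,1]$, and in Section \ref{ss:center} we deduce \eqref{e:regular}. We rely on two textbook facts about initial value problems that are $C^1$ in the variables and in a parameter \cite[Chapters II and V]{Hartman}. First, there is a unique solution, and it can be continued as long as its graph stays in a compact subset of the domain. Second, if the solution exists on a compact interval for one value of the parameter, then it does so for nearby values and depends continuously on the parameter in the uniform norm.

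\subsection{The Initial Value Problem}
\label{ss:IVP}
Fix $\mu$ with $12\pi G\mu^2<1$. We use $a\in[3,6]$ as the parameter in place of $\brho=(a/4\pi G)^{\frac32}$. Then $b$ is a smooth function of $a$, and $b^2=36\pi G\mu^2/a<1$. The system \eqref{e:system} is $C^1$ on the open set where $R>0$ and $R^2w\in J$.

Solve \eqref{e:system} from $R=1$ in the direction of decreasing $R$, and stop as soon as $w$ reaches $0$ or $2$. Up to and including that point, we have $y\in[1,y_1]$, and so $0<\lambda\le1$ by \eqref{e:lambda}. The set $[\varepsilon,1]\times[0,2]\times[0,1]$ of points $(R,w,\lambda)$ is a compact subset of the domain for each $\varepsilon\in(0,1)$. Therefore a solution that is never stopped exists on $(0,1]$ and satisfies $0<w<2$ there.

Until the solution is stopped, and at the stopping point, we have $|b\lambda^3|<1$ and, by \eqref{e:Hs}, $2w\le R^{-2}H(y)\le3w$. Consequently,
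\begin{equation}
\label{e:key}
a-1-5w\;<\;Rw_R\;<\;a+1-4w .
\end{equation}

\subsection{Choice of the Density}
\label{ss:density}
Let $A_0$ and $A_2$ be the disjoint sets of those $a\in[3,6]$ for which the solution is stopped, at some $R>0$, with $w=0$ and with $w=2$, respectively.

\textit{Both sets are open in $[3,6]$.} By \eqref{e:key}, we have $Rw_R>a-1>0$ when $w=0$, and $Rw_R<a-7<0$ when $w=2$. If $a\in A_0$, we can therefore continue the solution slightly past its stopping point, to some $R_1>0$ such that $w(R_1)<0$ and $w<2$ on $[R_1,1]$. These two strict inequalities persist for nearby parameters, which thus belong to $A_0$. The same argument applies to $A_2$, with $w(R_1)>2$ and $w>0$ on $[R_1,1]$.

\textit{Neither set is all of $[3,6]$.} If $a=3$, then \eqref{e:key} gives $w_R<0$ whenever $w=1$. So $w>1$ immediately to the left of $R=1$. Moreover $w$ cannot return to $1$, because at the largest $R<1$ where it did, we would have $w_R\ge0$. Hence $3\notin A_0$. If $a=6$, then \eqref{e:key} gives $w_R>0$ whenever $w=1$. In the same way, $w$ stays below $1$ for $R<1$, and $6\notin A_2$.

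Since $[3,6]$ is connected, it is not the union of two disjoint proper open subsets. We fix $a\in[3,6]$ outside $A_0\cup A_2$. The corresponding solution exists on $(0,1]$ with $0<w<2$, and by Section~\ref{s:Derivation} the function $\f=R\lambda$ satisfies \eqref{e:separated} there.

\subsection{Regularity at the Center}
\label{ss:center}
Since $w$ is bounded, so is $Rw_R$, by \eqref{e:key}. As $Y$ is $C^1$ on $[0,2]$, it follows that
\begin{equation}
\label{e:center}
y-1=Y(R^2w)-Y(0)=O(R^2),\qquad y_R=Y'(R^2w)\,R\,(2w+Rw_R)=O(R).
\end{equation}
The integral in \eqref{e:lambda} therefore converges as $R\to0$, and $\lambda$ tends to a limit $\lambda_0>0$. Hence, as $R\to0$,
\[
\f=R\lambda\to0,\qquad \f'=\lambda y\to\lambda_0,\qquad \f''=\lambda\Big(y_R+\frac{y(y-1)}{R}\Big)\to0 .
\]
Thus $\f$ extends to a $C^2$ function on $[0,1]$ with $\f(0)=\f''(0)=0$ and $\f'>0$ throughout. This is \eqref{e:regular}, and Theorem \ref{t:main} is proved. \qed

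\begin{REMARK}
The construction in \cite{JL} also yields the bound $|\f''(R)|\le10R/g''(1)$, and this information is not lost here. Let $m=\min_{[1,y_1]}g''$, so that $0<Y'\le\frac1{3m}$ on $[0,2]$. By \eqref{e:key} we have $|2w+Rw_R|<7$. Then \eqref{e:center} gives $0\le y-1\le\frac{2R^2}{3m}$ and $|y_R|\le\frac{7R}{3m}$, whence $|\f''(R)|\le\frac{11R}{3m}$. Under \eqref{e:JL}, with $y_1=\frac32$, this is at most $4R/g''(1)$.
\end{REMARK}

\section{Proof of Corollary \ref{c:zero}}

This section is not needed for the theorem of \cite{JL}. For $y>y_*$, replace $g(y)$ by
\[
g(y_*)+\tfrac12g''(y_*)(y-y_*)^2+C(y-y_*)^3 .
\]
The modified function is $C^2$, and for large $C>0$ it satisfies \eqref{e:convex} with $y_1=2$. Take the solution constructed for it in Section \ref{s:proof}, and put $\sigma=R^2w=s(y)$. By \eqref{e:stress},
\[
R\sigma_R+H(Y(\sigma))=R^2(a+b\lambda^3),
\]
so $\sigma$ is $C^2$ on $(0,1)$. Differentiating this identity at a point of $(0,1)$ where $\sigma_R=0$, we find
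\[
\sigma_{RR}=2a+(3y-1)b\lambda^3>6-5>0 .
\]
Thus $\sigma$ has no interior maximum. Since $\sigma(0)=0$ and $\sigma(1)=1$, we conclude that $\sigma\le1=s(y_*)$. Hence $y$ takes its values in $[1,y_*]$, where $g$ was not changed, and $\f$ solves the original problem. \qed

\end{document}
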